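\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\half}{\tfrac12}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Cl}{\mathrm{Cl}_2}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip 1cm
\centerline{\Large Leptonic tau decays in 2HDM at two loops}
\vskip 1cm

\begin{abstract}
Constraints on the Two Higgs Doublet Model (2HDM) from the leptonic tau decays rest on a one-loop formula. The complete two-loop correction is derived for Models II and X at large $\tan\beta$, in the limit of vanishing gauge couplings and for arbitrary Higgs-boson masses. For heavy Higgs bosons it falls as $1/M^2$, while the one-loop term falls as $1/M^4$, and it is the larger of the two above about 1 TeV. For the light Higgs scenario a closed form is obtained, and the upper limits on $\tan\beta$ and $M_{H^\pm}$ are given at two loops.
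\end{abstract}

\section{The 2HDM at large $\tan\beta$}

With soft violation of the $Z_2$ symmetry, two scalar doublets have the potential
\begin{align}
V={}&m_1^2\,\phi_1^\dagger\phi_1+m_2^2\,\phi_2^\dagger\phi_2
-\half\left[m_{12}^2\,\phi_1^\dagger\phi_2+{\rm h.c.}\right]
+\half\lambda_1(\phi_1^\dagger\phi_1)^2+\half\lambda_2(\phi_2^\dagger\phi_2)^2\nonumber\\
&+\lambda_3(\phi_1^\dagger\phi_1)(\phi_2^\dagger\phi_2)
+\lambda_4|\phi_1^\dagger\phi_2|^2
+\half\left[\lambda_5(\phi_1^\dagger\phi_2)^2+{\rm h.c.}\right].
\end{align}
We keep the Yukawa couplings of the third generation only,
\be
-{\cal L}_Y=y\,\bar L\phi_1\tau_R+y_b\,\bar Q\phi_1 b_R+y_t\,\bar Q\tilde\phi_2t_R+{\rm h.c.}
\ee
This is Model II. The lepton-specific Model X is obtained by putting $y_b=0$. For large $\tan\beta=v_2/v_1$ one has $y=\sqrt2\,m_\tau\tan\beta/v$, with $v=246$ GeV.

The terms leading in $\tan\beta$ follow from the limit $v_1\to0$ at fixed $y$, $y_b$, $\lambda_i$ and Higgs masses. The minimum condition then gives $m_{12}^2\to0$, so the sign change of $\phi_1,\tau_R,b_R$ becomes an exact symmetry, as for the inert doublet \cite{DM}. The doublets do not mix, and the phase of $\lambda_5$ can be removed by rephasing. Thus alignment and CP conservation are consequences of the limit.

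The doublet $\phi_2$ contains the Goldstone bosons $G$ and the Higgs boson $h$, which has the couplings of the Standard Model (SM). The doublet $\phi_1$ contains $H^\pm$, of mass $M_+$, and two neutral bosons $n=H,A$. Either of these may be lighter than $h$. The cubic scalar couplings are expressed by
\be\label{cd}
d_{H,A}=\frac{M_{H,A}^2-M_+^2}{v}=\half(\lambda_4\pm\lambda_5)v,\qquad
c_+=\lambda_3v,\qquad c_n=c_++2d_n .
\ee

We assume that all Higgs masses are much larger than $m_\tau$ and $m_b$. We use the gaugeless limit \cite{Barbieri}, in which $W$ is an external field and the Goldstone bosons are massless. Higgs masses are pole masses, Yukawa couplings are $\overline{\rm MS}$ couplings at the scale $\mu$, and $\kappa=1/16\pi^2$.

\section{Leptonic tau decays beyond one loop}

Higgs loops multiply the $W\tau\nu_\tau$ coupling by a factor $1+\delta$. Flavour-universal corrections are absorbed in the Fermi constant, hence
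\be
Br^e=Br^e|_{SM}\,(1+\Delta^e),\qquad 1+\Delta^e=(1+\delta)^2 .
\ee
The same $\delta$ enters the muon mode, together with the tree-level $H^\pm$ exchange.

Following earlier studies \cite{HS,LLT}, Krawczyk and Temes \cite{KT} obtained $\delta$ at one loop for a general spectrum. With $D_i=1/(s+M_i^2)$ their result can be written as
\be\label{one}
\delta_1=-\frac{\kappa y^2}{8}\,T_1,\qquad
T_1=\sum_n\int_0^\infty\! s\,ds\,(D_+-D_n)^2
=\sum_n\left[\frac{M_n^2+M_+^2}{M_n^2-M_+^2}\ln\frac{M_n^2}{M_+^2}-2\right].
\ee
For a light neutral boson it grows as $\ln M_+$, which leads to the upper limit on $M_{H^\pm}$ reported in \cite{MK,KT}. Later analyses \cite{ASY,CK,Iguro} use the same formula. Near that limit the quartic couplings are of order 10, and the limit depends exponentially on $y^2$, whose scale is not fixed at one loop. Two-loop 2HDM effects have been studied for universal quantities, such as $\rho$ and $M_W$ \cite{HH} and lepton-universal operators \cite{BGT}. We know of no such calculation for $\delta$.

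Our main result is the two-loop term,
\be\label{main}
\delta_2=-\frac{\kappa^2y^2}{8}\left[\,T_\phi+y^2\,(T_R+T_Z+T_X)\right],
\ee
where, with all integrals over $0<s<\infty$,
\begin{align}
T_\phi&=\sum_n\int\! s\,ds\,\Big[D_+^2\Pi_+'+D_n^2\Pi_n'-2D_+D_n\Lambda_n
-2(D_+-D_n)\big(D_+^2\hat\Pi_+-D_n^2\hat\Pi_n\big)\Big],\label{Tphi}\\
T_R&=-\sum_n\int\! s\,ds\,(D_+-D_n)^2\left(R_++\half R_H+\half R_A\right),\label{TR}\\
T_Z&=-\left(\frac14-\frac18\ln\frac{M_+^4M_H^2M_A^2}{\mu^8}\right)T_1
-\frac1{16}\ln^2\frac{M_H^2M_A^2}{M_+^4},\label{TZ}\\
T_X&=\int\! s\,ds\,(D_H-D_A)\left(P_{[+H]}-P_{[+A]}-\half P_H+\half P_A\right)
-\frac14\ln^2\frac{M_H^2}{M_A^2}.\label{TX}
\end{align}
A prime denotes $d/ds$, and $\hat\Pi_i=\Pi_i(s)-{\rm Re}\,\Pi_i(-M_i^2)$. The integrands are built from the elementary functions
\begin{align}
B(s;x,x')&=-\int_0^1\!du\,\ln\frac{u(1-u)s+ux+(1-u)x'}{\mu^2},\\
R(s;x)&=-\int_0^1\!du\,u\ln\frac{u(1-u)s+ux}{\mu^2},\\
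P(s;x)&=-\partial_xR=\frac{(s+x)\ln(1+s/x)-s}{s^2}.
\end{align}
A particle label stands for its squared mass, e.g. $R_+=R(s;M_+^2)$ and $B(H,G)=B(s;M_H^2,0)$. A label $[ij]$ means that the function is averaged uniformly over that squared mass between $M_i^2$ and $M_j^2$.

The functions $\Pi_i$ and $\Lambda_n$ are sums of a scalar and a fermionic part. The scalar parts are
\begin{align}
\Pi_+^S={}&-c_+^2B(+,h)-d_H^2B(H,G)-d_A^2B(A,G),\nonumber\\
\Pi_H^S={}&-c_H^2B(H,h)-2d_H^2B(+,G)-(d_H-d_A)^2B(A,G),\nonumber\\
\Lambda_H^S={}&-c_+c_HB'([+H],h)+d_H^2B'([+H],G)-d_Hd_AB'([+A],G)\nonumber\\
&-d_Hc_HB'(H,[Gh])+d_Hc_+B'(+,[Gh])+d_A(d_H-d_A)B'(A,G),\label{S}
\end{align}
with $\Pi_A^S,\Lambda_A^S$ given by $H\leftrightarrow A$. With $B_0=B(s;0,0)$ and $B_t=B(s;m_t^2,0)$, the fermionic parts are
\begin{align}
\Pi_+^F&=y^2sB_0+3y_b^2(s+m_t^2)B_t,\qquad \Pi_n^F=(y^2+3y_b^2)\,sB_0,\nonumber\\
\Lambda_n^F&=y^2(B_0-1)+\tfrac32y_b^2\left[B_t+B_t|_{s=0}+s\,(B_t-B_0)/m_t^2\right].\label{F}
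\end{align}
All the integrals converge. The result does not depend on $\lambda_1$.

\section{Derivation of the two-loop formula}

\subsection{Leptons in a constant $W$ field}

We work in Euclidean space with $4-2\epsilon$ dimensions, and write $s=k^2$ and $\int_k=\int d^{4-2\epsilon}k/(2\pi)^{4-2\epsilon}$. The momentum transfer in the decay is negligible, so $W$ can be taken as a constant field $a_\mu T$, where $T=\sigma_2/2$. To first order in $a$ and in the lepton momentum $p$, the one-particle irreducible two-point function of $L$ is
\be
\Gamma=i\slashed p\;{\rm diag}(1+z_\nu,\,1+z_\tau)+i\slashed a\,T\,(1+f).
\ee
Therefore $1+\delta=(1+f)/\sqrt{(1+z_\nu)(1+z_\tau)}$. Through two loops
\be\label{exp}
\delta=E-E\bar z+\tfrac18(z_\nu-z_\tau)^2,\qquad E=f-\bar z,\qquad \bar z=\half(z_\nu+z_\tau).
\ee
At this order the open lepton line carries two or four Yukawa vertices. With two vertices, the rest of the diagram is the propagator of $\phi_1$. With four, the two scalar lines are either nested or crossed. There are no other irreducible diagrams.

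For two vertices we route $p$ through the scalar line. The contribution to $\Gamma$ is
\be\label{two}
-iy^2\int_k\frac{\slashed k}{k^2}\,{\cal D}(k+p;a),\qquad
{\cal D}(k+p;a)={\cal D}+2k\!\cdot\! p\;{\cal D}'+2k\!\cdot\! a\;{\cal V}+\dots,
\ee
where ${\cal D}=\langle\phi_1\phi_1^\dagger\rangle$ is the full propagator. Let ${\cal D}_i=1/(s+M_i^2+\kappa\hat\Pi_i)$, and let $1+\kappa\Lambda_n(s)$ be the form factor of the $WH^\pm n$ vertex. Then
\be
{\cal D}={\rm diag}\left({\cal D}_+,\ \half{\cal D}_H+\half{\cal D}_A\right),\qquad
{\cal V}=-\half T\sum_n{\cal D}_+(1+\kappa\Lambda_n){\cal D}_n .
\ee
The angular average gives $z=-y^2\int_k{\cal D}'/(2-\epsilon)$ and $fT=-y^2\int_k{\cal V}/(2-\epsilon)$. The overall divergence cancels in $E$. Once $\Pi_i$ and $\Lambda_n$ are renormalized we may therefore put $\epsilon=0$:
\be\label{master}
E=\frac{\kappa y^2}{8}\sum_n\int\! s\,ds\left[{\cal D}_+'+{\cal D}_n'+2\,{\cal D}_+(1+\kappa\Lambda_n){\cal D}_n\right].
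\ee
The lowest order of this expression is eq.~(\ref{one}), in agreement with \cite{KT,ASY,CK}. The next order is $T_\phi$.

\subsection{Scalar loops}

Write $\sqrt2\,\phi_1=(\eta_1-i\eta_2,\ \eta_0+i\eta_3)^T$ and $\sqrt2\,\phi_2=(\chi_1-i\chi_2,\ v+\chi_0+i\chi_3)^T$, with $\eta_0=H$, $\eta_3=A$ and $\chi_0=h$. On both sets of real fields $T=-iK/2$, where the nonzero entries of $K$ are
\be
K_{10}=K_{32}=-K_{01}=-K_{23}=1 .
\ee
The cubic terms of $V$ which involve $\phi_1$ define four symmetric matrices $C_\alpha$:
\begin{align}
\half\chi_\alpha\,\eta^TC_\alpha\eta={}&\half h\left[c_+(\eta_1^2+\eta_2^2)+c_HH^2+c_AA^2\right]+(d_H-d_A)\chi_3HA\nonumber\\
&+d_HH(\chi_1\eta_1+\chi_2\eta_2)+d_AA(\chi_2\eta_1-\chi_1\eta_2).
\end{align}
Tadpoles and loops with a quartic vertex do not depend on $k$ and have no term linear in $a$. They drop out after mass renormalization. The remaining self-energy is $\Pi_i^S=-\sum_{j,\alpha}(C_\alpha)_{ij}^2B(j,\alpha)$, which gives the first two lines of eq.~(\ref{S}).

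Inserting $a$ in a scalar line of momentum $q$ gives $T_{ij}$ times
\be
-\frac{2q\cdot a}{(q^2+M_i^2)(q^2+M_j^2)}=a\cdot\partial_q\,D_{[ij]}(q^2).
\ee
In a convolution of two propagators, this derivative can be moved to the external momentum $k$. The insertions in the two lines of the loop thus give
\be\label{mat}
K_{10}\Lambda_H^S=-\sum_{\alpha,i,j}(C_\alpha)_{1i}K_{ij}(C_\alpha)_{j0}\,B'([ij],\alpha)
-\sum_{\alpha,\beta,i}(C_\alpha)_{1i}(C_\beta)_{i0}K_{\alpha\beta}\,B'(i,[\alpha\beta]).
\ee
The nonzero terms are $\alpha=0,1,2$ in the first sum and $(\alpha,\beta)=(1,0),(0,1),(2,3)$ in the second. In this order they are the six terms of $\Lambda_H^S$. The rephasing $\phi_1\to i\phi_1$ exchanges $H$ and $A$, and gives $\Lambda_A^S$.

Two Ward identities test these expressions. If eq.~(\ref{mat}) is applied to the $(2,1)$ entry, with $K$ replaced by the electric charge generator, it returns $\Pi_+^{S\prime}$. For $d_H=0$ one finds $\Lambda_H^S=\Pi_H^{S\prime}=\Pi_+^{S\prime}$, as custodial symmetry requires.

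\subsection{Fermion loops}

In the quark loop one line is the massless $b_R$, and $a$ is inserted in the $Q$ line. With $q=l-k$, and before subtraction of poles, the quarks give
\be
\kappa\Pi_+=-6y_b^2\int_l\frac{l\cdot q}{(l^2+m_t^2)\,q^2},\qquad
\kappa\Lambda_n=\frac{3y_b^2}{s}\int_l\frac{2(l\cdot k)(l\cdot q)-l^2\,k\cdot q}{(l^2+m_t^2)\,l^2q^2}.
\ee
For $\Pi_n$ one puts $m_t=0$ in the first integral. The two numerators equal $\half(l^2+q^2-s)$ and $\half[l^2(q^2+s)-(q^2-s)^2]$. Cancelling propagators and using partial fractions we get the $y_b^2$ terms of eq.~(\ref{F}), up to an irrelevant constant in $\Pi_+$. The lepton loop follows from $3y_b^2\to y^2$ and $m_t\to0$. The poles are removed by the mass and field counterterms of $\phi_1$. We shall also use the identity
\be\label{top}
\Pi_+^{F\prime}+\Pi_n^{F\prime}-2\Lambda_n^F=3y_b^2m_t^2\left[P(s;m_t^2)+P(m_t^2;s)\right],
\ee
which follows from $B_t=2-\ln(m_t^2/\mu^2)-(1+m_t^2/s)\ln(1+s/m_t^2)$.

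\subsection{Four Yukawa vertices on the lepton line}

In the nested diagram the $\tau_R$ propagator of eq.~(\ref{two}) is multiplied by
\be
1-\kappa y^2\left(R_++\half R_H+\half R_A\right).
\ee
By charge conservation the $\tau_R$ self-energy has no term linear in $a$. This gives $T_R$.

The one-loop values of the kinetic terms are $z_\nu=\kappa y^2R_+(0)$ and $z_\tau=\half\kappa y^2[R_H(0)+R_A(0)]$, where $R(0;x)=\frac14-\half\ln(x/\mu^2)$. Inserted in the last two terms of eq.~(\ref{exp}), they give $T_Z$.

The crossed diagram involves $N_{ij}=\langle\phi_{1i}\phi_{1j}\rangle$. At $a=0$ only $N_{00}\equiv N=\half(D_H-D_A)$ is nonzero, so there is no contribution to $z_\nu$. At first order $N_{+0}=-2k\!\cdot\! a\,T_{+0}D_+N$, and this is the only insertion of $a$ which can produce an outgoing neutrino. With $S(q)=-i\slashed q/q^2$,
\be
\Gamma^X_{i0}=-y^4\int_k\!\int_l S(p-k)\,S(p-k-l)\,S(p-l)\,N_{i0}(k)\,N(l).
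\ee
This integral is finite. We shift $k\to k+p$, expand in $p$ and $a$, and use $\slashed k(\slashed k+\slashed l)\slashed l=k^2\slashed l+l^2\slashed k$. With $J=l\cdot(k+l)/[l^2(k+l)^2]$ the result is
\begin{align}
f^X&=-\frac{y^4}{2}\int_k\!\int_l J\,D_+(k)N(k)N(l),\\
z_\tau^X&=\frac{y^4}{2}\int_k\!\int_l J\,N'(k)N(l)-\frac{y^4}{4}\left(\int_k\frac{N}{k^2}\right)^2 .
\end{align}
The last term comes from the expansion of $S(p-l)$, after symmetrization in $k$ and $l$. The integrals over $k$ are
\be
\int_kJ\,D_iD_j=\kappa P_{[ij]}(l^2),\qquad \int_k\frac{N}{k^2}=\frac\kappa2\ln\frac{M_A^2}{M_H^2}.
\ee
Hence $f^X-\half z_\tau^X=-\kappa^2y^4T_X/8$, which completes the derivation of eq.~(\ref{main}).

The terms $T_\phi$, $T_R$ and $T_Z$ contribute to $\delta_2$ the amounts $-\kappa\delta_1\ln\mu^2$ times $y^2+3y_b^2$, $y^2$ and $\half y^2$, respectively. Their sum cancels the running $d\ln y^2/d\ln\mu^2=\kappa(\frac52y^2+3y_b^2)$ of $\delta_1$, as it should.

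\section{Higgs scenarios at two loops}

\subsection{Heavy Higgs bosons}

Let $M_+=M\to\infty$ at fixed $\lambda_i$. Eq.~(\ref{one}) has no $1/M^2$ term:
\be
\delta_1=-\frac{\kappa y^2}{96}\,(\lambda_4^2+\lambda_5^2)\,\frac{v^4}{M^4}+O(M^{-6}).
\ee
Likewise $T_R$, $T_Z$, $T_X$ and the last term of eq.~(\ref{Tphi}) are $O(M^{-4})$, up to logarithms. To the same accuracy we can put $M_H=M_A=M$ and $M_h=0$ in the remaining propagators and loop functions. By eqs.~(\ref{cd}) and (\ref{S}),
\begin{align}
\sum_n\left(\Pi_+^{S\prime}+\Pi_n^{S\prime}-2\Lambda_n^S\right)
&=-2\,(3d_H^2+3d_A^2-2d_Hd_A)\,B'(s;M^2,0)\nonumber\\
&=-2\,(\lambda_4^2+2\lambda_5^2)\,v^2B'(s;M^2,0).
\end{align}
Since $B'(s;1,0)=\ln(1+s)/s^2-1/s$, one has $\int s\,ds\,D_+^2B'=(\pi^2/6-2)/M^2$. In eq.~(\ref{top}) the bracket tends to $[\ln(s/m_t^2)-\half]/s$ for $s\gg m_t^2$. Up to terms of order $M^{-4}$ times logarithms, we obtain
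\be\label{heavy}
\delta_2=-\frac{\kappa^2y^2}{4M^2}\left[\left(2-\frac{\pi^2}{6}\right)(\lambda_4^2+2\lambda_5^2)\,v^2
+3y_b^2m_t^2\left(\ln\frac{M^2}{m_t^2}-\frac12\right)\right].
\ee

Thus {\it the leading effect of heavy Higgs bosons arises at two loops}, and it is negative. For the scalar part alone
\be
\frac{\delta_2}{\delta_1}\simeq(48-4\pi^2)\,\frac{\lambda_4^2+2\lambda_5^2}{\lambda_4^2+\lambda_5^2}\left(\frac{M}{4\pi v}\right)^2 .
\ee
This ratio does not depend on the overall size of the couplings. It reaches 1 between $M=0.75$ TeV ($\lambda_4=0$) and $1.06$ TeV ($\lambda_5=0$). It does not signal a failure of perturbation theory, since the $1/M^2$ term simply starts at this order. The effect itself is well below the present sensitivity: in Model X with $y=1$, $\lambda_4=-\lambda_5=3$ and $M=1$ TeV, eq.~(\ref{heavy}) gives $-6\cdot10^{-6}$.

Note also that $\delta_1$ vanishes for degenerate $H$, $A$, $H^\pm$. In Model II this property is lost at two loops for any common mass, because eq.~(\ref{top}) is positive.

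\subsection{Light Higgs scenario}

Take $M_A=m\ll M$ and $M_H=M_+=M$. A light CP-even boson gives the same result, by $H\leftrightarrow A$. We choose $c_A=0$, which switches off the decay $h\to AA$ \cite{ASY}. Put $\mu=M$, $L=\ln(M^2/m^2)$ and $r=M_h^2/M^2=2-2\cos\theta$, with $0<\theta<\pi$. We drop terms of order $m^2/M^2$ and $y_b^2m_t^2/M^2$, times logarithms. Then $\delta_1+\delta_2=-\kappa y^2{\cal B}/8$, with
\begin{align}
{\cal B}={}&L-2+\frac{\kappa M^2}{v^2}\left[C(r)-\frac32L\right]
-\kappa y^2\left[\frac{21}{16}L^2+\frac{17}{8}L-\frac{99}{16}-\frac{\pi^2}{12}\right]\nonumber\\
&-3\kappa y_b^2\left[\frac12L^2+2L-4\right],\label{light}\\[1mm]
C(r)={}&\frac{19}{4}+\frac{\pi^2}{3}+2(1-r)\ln r-4(\pi-\theta)\sin\theta+4r\cot\theta\;\Cl(\theta)\nonumber\\
&+\frac1r\left[\frac{\pi^2}{3}-2(1+r^2)\,\Li(1-r)\right].\label{C}
\end{align}
Here $\Cl(\theta)=\sum_{j\ge1}\sin(j\theta)/j^2$, and $C(0)=27/4+\pi^2/3$. The term $L-2=-2[\ln(m/M)+1]$ is the one-loop result of \cite{MK,KT}.

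To derive eq.~(\ref{light}) set $M=1$ and $x=m^2$. Only $n=A$ contributes. We use
\be
F(a)=\int\frac{\ln(1+as)}{s(1+s)}\,ds,\qquad F(1)=\frac{\pi^2}{6},\qquad \frac{dF}{da}=\frac{\ln a}{a-1}.
\ee
By partial integration, the integrals of $aF(1/a)$, $(1-a)F(1/a)$ and $(1-a)F(a)$ over $0<a<1$ are $\pi^2/6-\half$, $\pi^2/6+\half$ and $\frac38$.

{\it Scalar loops.} In units of $1/v^2$, and for $x\to0$, eq.~(\ref{S}) gives
\be
\Pi_+=-4B(+,h)-B_0,\quad \hat\Pi_A=3(s+x)P_+,\quad
\Lambda_A=B'([+A],G)-2B'(+,[Gh]).
\ee
Integrating the $\Pi'$ terms of eq.~(\ref{Tphi}) by parts, we get
\be\label{TS}
v^2T_\phi^S=\int ds\left[\frac{\hat\Pi_+}{(1+s)^2}+\frac{3(s-1)P_+}{(s+1)(s+x)}-\frac{2\Lambda_A}{1+s}\right].
\ee
The middle term gives $15/4-3L/2$, because
\be
\int\frac{P_+\,ds}{1+s}=1,\qquad \int\frac{ds}{s}\left[P_+-\frac{1}{2(1+s)}\right]=\frac34 .
\ee
The term $B'([+A],G)=-\int_0^1da\,a\ln[1+1/(as)]$ gives $\pi^2/3-1$. The term $B_0$ gives $\int ds\,\ln s/(1+s)^2=0$. Therefore
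\be\label{Cw}
C=\frac{11}{4}+\frac{\pi^2}{3}+4\left[B(-1;1,r)-B(0;1,r)-w+\bar w\right].
\ee
Here $B(-1;1,r)=2-\half r\ln r-(\pi-\theta)\sin\theta$, and $\bar w$ is the average over $(0,r)$ of
\be
w(r)=\int\frac{B'(s;1,r)}{1+s}\,ds=-\int_0^1\!du\,\frac{u(1-u)}{U}\ln\rho ,
\ee
with $U=u^2+(1-u)r$ and $\rho=1+U/[u(1-u)]$. We insert $u(1-u)=-U+\half(1-r)\partial_uU+\half r(3-r)$ and use
\begin{gather}
\int_0^1\!du\,\ln\rho=2-B(0;1,r),\qquad
\int_0^1\!du\,\frac{\partial_uU}{U}\ln\rho=2\,\Li(1-r),\\
\varphi\equiv\int_0^1\!du\,\frac{\ln\rho}{U}=-2\int_0^1\frac{\ln\xi\;d\xi}{1-2\xi\cos\theta+\xi^2}=\frac{2\,\Cl(\theta)}{\sin\theta}.
\end{gather}
This leads to
\begin{align}
B(0;1,r)+w&=2-(1-r)\Li(1-r)-\half r(3-r)\varphi,\\
\bar w&=\frac{\pi^2/6-(1+2r-r^2)\Li(1-r)}{2r}+\frac{1+\ln r}{2}-\frac{r(4-r)}{4}\varphi .
\end{align}
The second line is verified by differentiating $r\bar w$, with $B(0;1,r)=1+r\ln r/(1-r)$ and $r(4-r)\,d\varphi/dr+(2-r)\varphi=-2\ln r$. Eq.~(\ref{Cw}) now gives eq.~(\ref{C}).

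{\it Yukawa terms.} Let $\langle X\rangle=\int s\,ds\,(D_+-D_A)^2X$. This measure is invariant under $s\to x/s$. Together with the integrals of $F$, this gives
\begin{gather}
\langle1\rangle=L-2,\qquad \langle\ln s\rangle=-\half L(L-2),\nonumber\\
\langle R_+\rangle=\frac{L-2}{4}-\frac18,\qquad
\langle R_A\rangle=(L-2)\left(1+\frac L4\right)-\frac{\pi^2}{6}+\frac12 .
\end{gather}
For massless fermions $\hat\Pi^F_i/(y^2+3y_b^2)=(s+M_i^2)(2-\ln s)+M_i^2\ln(s/M_i^2)$. The last piece contributes $-1$ to eq.~(\ref{Tphi}) for each of $i=+,A$, so that
\be
T_\phi^F=(y^2+3y_b^2)\big[\langle\ln s\rangle-3\langle1\rangle-2\big]=-(y^2+3y_b^2)\left[\half L^2+2L-4\right].
\ee
In $T_X$, the integrals of $P_+$, $P_{[+A]}$ and $P_A$ with the weight $sD_+D_A$ are $1$, $\pi^2/6+\half$ and $\half L^2-L+\pi^2/3$. We find
\be
T_R=-\frac{L^2}{8}-\frac{5L}{8}+\frac{27}{16}+\frac{\pi^2}{12},\qquad
T_Z=\frac12-\frac{3L^2}{16},\qquad T_X=\frac{L-L^2}{2}.
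\ee
The sum of all the terms is eq.~(\ref{light}).

{\it An independent check.} Consider the terms which depend on $y$ only. Below the scale $M$ they are described by a real scalar coupled to $\tau$, with $g_A^2(M)=\half y^2(1+\half\kappa y^2)$. The correction $\half$ consists of $-\frac18$ from the $\tau_L$ leg, $-\frac38$ from the $\tau_R$ leg and $+1$ from the $H$ exchange across the vertex. In this theory only the $\tau$ leg of the charged current is renormalized. Hence, to next-to-leading logarithms,
\be\label{RG}
1+\delta=\frac{1+\frac{5}{16}\kappa y^2}{\sqrt{1+\frac14\kappa g_A^2(m)}}\;
\exp\left[-\frac12\int_{m^2}^{M^2}\frac{d\mu^2}{\mu^2}\,\gamma_\tau\right],
\ee
where the numerator is fixed by eq.~(\ref{one}). The known renormalization group functions (eqs.~(23), (29), (30) of \cite{Zerf}, for one Dirac fermion) are
\be
\frac{dg_A^2}{d\ln\mu^2}=5\kappa g_A^4+\dots,\qquad \gamma_\tau=\frac12\kappa g_A^2-\frac{13}{8}\kappa^2g_A^4+\dots
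\ee
Expanding eq.~(\ref{RG}), we find the two-loop logarithms $\kappa^2y^4(21L^2/128+17L/64)$. Both coefficients agree with eq.~(\ref{light}), and this tests all four terms of eq.~(\ref{main}). Eq.~(\ref{RG}) also sums the leading logarithms to all orders, $1+\delta=(1+\frac52\kappa y^2L)^{-1/20}$.

\subsection{Upper limits on $\tan\beta$ and $M_{H^\pm}$}

We use $Br^e=0.1784(4)$ \cite{HFLAV} and $Br^e|_{SM}=0.17785(31)$ \cite{HLU}. With errors added in quadrature, $\Delta^e=(0.31\pm0.28)\%$, and at 95\% C.L.
\be
(-0.25\le\Delta^e\le0.87)\%.
\ee
The lower bound, which was $-0.80\%$ in \cite{MK}, means $y^2{\cal B}\le1.58$.

We define $\tan\beta$ by $y(M)=\sqrt2\,m_\tau\tan\beta/v$, with $m_\tau=1.777$ GeV. We take $M_h=125$ GeV, and for Model II the representative value $y_b^2=2y^2$. At fixed masses, eq.~(\ref{light}) turns the bound into a quadratic equation for $y^2$. Its perturbative root gives the limits in Table~\ref{tab}.

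\begin{table}[h]
\centering
\begin{tabular}{c|c|ccc}
$M_{H^\pm}$ [GeV]&$C(r)$&one loop&two loops, X&two loops, II\\ \hline
300&7.48&67&68&74\\
500&8.14&58&60&63\\
700&8.53&54&56&59
\end{tabular}
\caption{Upper limits on $\tan\beta$ from $\tau\to e\bar\nu_e\nu_\tau$, for a light Higgs boson of mass 20 GeV.}
\label{tab}
\end{table}

The limit on the mass is much more sensitive. For $\tan\beta=60$ and $m=20$ GeV, the one-loop formula requires $M_{H^\pm}\lesssim450$ GeV. At two loops this becomes about 490 GeV in Model X and about 650 GeV in Model II. Most of the shift comes from the running of $y$ between $m$ and $M$, which the one-loop formula leaves undetermined. These numbers refer to the tau decay alone. Other data, in particular $b\to s\gamma$ and direct searches, constrain Model II much more strongly.

Gauge-boson loops are not included in eq.~(\ref{main}). In eq.~(\ref{heavy}) they can compete with the scalar term unless $|\lambda_4|$ or $|\lambda_5|$ is large compared with the squared gauge couplings. QCD corrections enter at three loops. Since the two-loop shift in Model II is large, its mass limit may still move noticeably at that order.

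\end{document}
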